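\documentclass[10pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\begin{document}
\def\d{{\rm d}}
\def\L{{\cal L}}
\def\E{{\rm E}}
\def\Av{\mathop{\rm Av}\nolimits_K}
\def\hw{\hat w}

\centerline{\LARGE Exact recovery of eddy shape and space-scale transfer}
\vskip 4pt
\centerline{\LARGE in a cascade model of turbulence}
\vskip 20pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\vskip 5pt
We prove that the spectrum and the fourth order Fourier correlation of a random wavelet cascade determine its building block wavelet, together with the energy-weighted joint distribution of the position and scale of a daughter eddy. Neither is assumed to have a parametric form. Coherence length, space non-locality and lacunarity follow as particular functionals. The method is to measure the two-eddy part of the correlation in a fusion limit and to subtract it exactly. It requires Poisson branching, largest eddies of equal size, and wavelet coefficients of non-Gaussian kurtosis. An example shows that the last condition cannot be removed and that correlations of lower order do not suffice.
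\vskip 1cm

The cascade picture describes turbulence as a hierarchy of eddies, each of which feeds smaller ones. Scaling exponents record how amplitudes change along this hierarchy. They do not tell what an eddy looks like, or where and at which scale it deposits its energy. One would like to know how much of this information is stored in correlations of low order.

Synthetic turbulence \cite{benzi93,juneja94,muzy19} makes the question precise, because the signal is built by a definite rule that one can try to read back. Correlations across space and scale were used to detect a cascade in \cite{arneodo98,benzi98}. Olla and Paradisi \cite{op98a,op98b} let the positions and scales of the wavelets be random, and proposed to measure a coherence length from a fourth order Fourier correlation, and non-locality and lacunarity from wavelet correlations. They assumed Gaussian forms for the wavelet and for the transition probabilities, and obtained a few scale ratios from approximate formulas. Their main obstacle was that the contributions of one eddy and of two related eddies are superimposed.

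Later work has addressed parts of the problem. Molchan \cite{molchan03} proved that, under mild conditions, an intermittent cascade measure fixes its branching number up to powers. Scattering moments and spectra \cite{bruna15,morel22} are used to estimate parameters and to build models. An unknown pulse can be recovered from the bispectrum of well separated translates \cite{little26}, or of independent dilated copies when the law of the dilation is known \cite{yin24}. In a cascade, the copies overlap, their amplitudes are correlated, and the law of the dilations is itself unknown. We know of no earlier recovery theorem for this situation.

The signals to be considered are
$$
\Psi(x)=\sum_u \xi_u A_u\, w\Big({x-y_u\over \ell_u}\Big),
\eqno(1)
$$
where eddy $u$ has position $y_u$, size $\ell_u$ and amplitude $A_u$. The largest eddies, or roots, form a Poisson process of density $\rho$ on the line. They have $\ell=A=1$, their actual size and amplitude being absorbed in $w$. An eddy $(y,\ell,A)$ has daughters $(y+\ell b,\ell R,AW)$, where the triples $(b,R,W)$, with $R,W>0$, form a Poisson process of finite intensity $\Lambda$, independently for each eddy. Poisson branching makes exact the product of densities used for pairs of eddies in Eqn.~(9) of \cite{op98b}. The $\xi_u$ are independent, identically distributed and independent of the tree. Their law is invariant under phase rotations, with $\langle|\xi|^2\rangle=1$ and $\langle|\xi|^4\rangle=\kappa<\infty$. Pure random phases, as in \cite{op98b}, have $\kappa=1$.

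The aim of this letter is to determine exactly what the correlations of order up to four reveal about $w$ and $\Lambda$. Since the Fourier amplitude of an eddy is $A\ell$, the relevant measures are
$$
\mu(\d b,\d R)=\int_W (WR)^2\Lambda(\d b,\d R,\d W),\qquad
\nu_j(\d R)=\int_{b,W}(WR)^{2j}\Lambda(\d b,\d R,\d W).
\eqno(2)
$$
The kernel $\mu=\nu_1(\d R)\,p(\d b|R)$ gives the transfer of energy in space and scale, and $\nu_2$ governs fourth order intermittency. Write $\hw(k)=\int w(x)e^{-ikx}\d x$, and $\tilde\alpha(s)=\int R^{-s}\alpha(\d R)$ for a measure $\alpha$. We assume the following.

(a) There is $\sigma>1$ with $\tilde\nu_1(\sigma)=1$. The numbers $\tilde\nu_1(0)$, $\tilde\nu_2(0)$ and $\tilde\nu_2(\sigma)$ are less than one, and $\tilde\nu_1,\tilde\nu_2$ are finite slightly beyond $\sigma$.

(b) $\Lambda\{R=1\}=0$. The measure $\mu$ has moments of all orders in $b$ and $R$, and for almost every $R$ the law $p(\d b|R)$ is determined by its moments.

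(c) $\hw$ is continuous and $O(|k|^{-\beta})$ for some $\beta>\sigma/2$. Its support is an interval, possibly the whole line, containing positive wavenumbers.

The number $\sigma$ will turn out to be the spectral exponent, which is $5/3$ for Kolmogorov scaling. No factorization or symmetry of $\Lambda$ is required, and the scale ratio may be fixed or random. The data are the spectrum $S$ and the connected fourth order correlation $T$ of the Fourier components $\Psi_k$:
$$
\langle\Psi_{k_1}\Psi^*_{k_2}\rangle=2\pi\delta(k_1-k_2)S(k_1),\qquad
\langle\Psi_{k_1}\Psi^*_{k_2}\Psi_{k_3}\Psi^*_{k_4}\rangle_c
=2\pi\delta(k_1-k_2+k_3-k_4)\,T(k_1,k_2,k_3,k_4).
\eqno(3)
$$
Being a translation covariant function of a marked Poisson process, $\Psi$ is ergodic, so one infinite record supplies both. No statistics can detect a change of the phase of $w$ or of the point chosen as its center:
$$
w(x)\to e^{i\theta}w(x-x_0),\qquad b\to b+(1-R)x_0 .
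\eqno(4)
$$
This transformation preserves (a--c) and the law of $\Psi$. It is the only ambiguity.

\vskip 5pt
\noindent{\bf Theorem.} {\it Consider two cascades satisfying (a--c), at least one of which has $\kappa\ne2$. They have the same $S$ and $T$ if and only if, after a transformation (4) of one of them, they have the same $\rho$, $\kappa$, $w$, $\mu$ and $\nu_2$.}
\vskip 5pt

The proof recovers first $\rho$ and $\nu_2$, then $w$, $\kappa$ and $\nu_1$, and finally $\mu$. It uses one elementary tool repeatedly. Let $(\alpha\circ g)(k)=\int\alpha(\d R)g(Rk)$, where all the arguments of $g$ are rescaled together, and let $\delta_1$ be the unit mass at $R=1$. Suppose that $g(k)\ge0$ is bounded, continuous, $O(k^{-\epsilon})$ and not identically zero for $k>0$, and that $\alpha$ is a complex measure with $\int(1+R^{-\epsilon})|\alpha|(\d R)<\infty$. With $\tilde g(s)=\int_0^\infty k^{s-1}g(k)\d k$, we have
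$$
\widetilde{\alpha\circ g}\,(s)=\tilde\alpha(s)\,\tilde g(s),\qquad 0<{\rm Re}\,s<\epsilon .
\eqno(5)
$$
The function $\tilde g$ is analytic and positive for real $s$, so its zeros are isolated. Hence $g$ and $\alpha\circ g$ determine $\alpha$. We call this Mellin division.

\vskip 8pt
We begin with exact equations for $S$ and $T$, obtained as for other Poisson cluster processes \cite{hawkes74,jovanovic15}. Let $\Phi(k)$ be the Fourier transform of the signal of a single tree with its root at the origin. Then
$$
\Phi(k)=\xi\hw(k)+\sum_i W_iR_i\,e^{-ikb_i}\,\Phi_i(R_ik),
\eqno(6)
$$
where $i$ runs over the daughters of the root and the $\Phi_i$ are independent copies of $\Phi$. By Campbell's formula, a cumulant of a Poisson sum is the integral of the corresponding moment of its terms.

To check convergence, let $Z_N$ be the sum of $(A_u\ell_u)^2$ over the first $N$ generations. Campbell's formula gives $\langle Z_N^j\rangle=\tilde\nu_j(0)\langle Z_{N-1}^j\rangle$ plus a polynomial in lower moments, so (a) bounds $\langle Z_N^2\rangle$ uniformly in $N$. As the $\xi_u$ are independent and centered, the series for $\Phi(k)$ converges in fourth mean, uniformly in $k$. The moments
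$$
F(k_1,k_2)=\langle\Phi(k_1)\Phi^*(k_2)\rangle,\qquad
Q=\langle\Phi(k_1)\Phi^*(k_2)\Phi(k_3)\Phi^*(k_4)\rangle
$$
are therefore bounded and continuous. Campbell's formula for the roots, with Parseval's identity, then shows that Eqn.~(1) converges against test functions, and that $S(k)=\rho F(k,k)$ and $T=\rho Q$.

The two terms in Eqn.~(6) are independent, so their cumulants add. At second order,
$$
F=f+\L F,\qquad f(k_1,k_2)=\hw(k_1)\hw^*(k_2),\qquad
\L F(k_1,k_2)=\int\mu(\d b,\d R)\,e^{-i(k_1-k_2)b}F(Rk_1,Rk_2).
\eqno(7)
$$
At fourth order, write $F_{ij}=F(k_i,k_j)$ and $\hw_i=\hw(k_i)$. The cumulant of $\Phi$ is $Q-F_{12}F_{34}-F_{14}F_{32}$. When $k_1+k_3=k_2+k_4$, the phases $e^{-ikb_i}$ cancel and the cumulant of the sum over daughters is $\nu_2\circ Q$. Thus
$$
T-\nu_2\circ T=\rho G,\qquad
G=F_{12}F_{34}+F_{14}F_{32}+(\kappa-2)\,\hw_1\hw_2^*\hw_3\hw_4^* .
\eqno(8)
$$
The term proportional to $\kappa$ is the one-eddy contribution. The rest of $G$ counts the pairs of distinct eddies whose last common ancestor is the root.

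Both measures $\mu$ and $\nu_2$ have mass less than one, so Eqns.~(7) and (8) have unique bounded solutions. In particular $T=\rho\,U\circ G$, where $U=\delta_1+\nu_2+\nu_2*\nu_2+\dots$ and $*$ is multiplicative convolution. This proves the ``if'' part of the theorem.

\vskip 8pt
To separate the terms of $G$, we send two wavenumbers to infinity at fixed difference. This is a Fourier version of the fusion rules of \cite{lvov96,benzi98}. Lacunarity may prevent an ordinary limit from existing, so we use the logarithmic average
$$
\Av h=\lim_{t\to\infty}{1\over t}\int_1^{e^t}h(K){\d K\over K}.
$$
For bounded $h$ it is unchanged by a rescaling of $K$, and it equals the ordinary limit when there is one.

Following the size-biasing idea of \cite{kahane76}, let $(b_n,R_n)$ be independent with probability law $R^{-\sigma}\mu$, and denote their expectation by $\E$. Put $\ell_n=R_1\cdots R_n$ and $y_n=\sum_{m\le n}\ell_{m-1}b_m$, with $\ell_0=1$ and $y_0=0$. Iteration of Eqn.~(7) gives
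$$
F(k_1,k_2)=\E\sum_{n\ge0}\ell_n^\sigma\,e^{-i(k_1-k_2)y_n}\,\hw(\ell_nk_1)\hw^*(\ell_nk_2).
\eqno(9)
$$
The function $\tilde\nu_1$ is convex and $\tilde\nu_1(0)<\tilde\nu_1(\sigma)$. Hence $\chi=-\E\ln R$, which is its derivative at $\sigma$, is positive, and $n^{-1}\ln\ell_n\to-\chi$ almost surely. By (a), (b) and H\"older's inequality, $\E\ln(1+|b|)<\infty$, so $y_n$ converges almost surely to a limit $y_\infty$.

Let $g(t)=t^\sigma|\hw(t)|^2$. By (c), $g$ decays exponentially in $|\ln t|$. The number of visits of the transient walk $\ln\ell_n$ to a unit interval has a geometric tail, uniformly in the interval, by the Markov property at the first visit. It follows that $\sum_ng(\ell_nK)$ is bounded in mean square, uniformly in $K>0$. In particular, $F(K,K)\le{\rm const}\,K^{-\sigma}$. We claim that
$$
\Av K^\sigma F(K,K+q)=C\varphi(q),\qquad
\varphi(q)=\E\,e^{iqy_\infty},\qquad
C={1\over\chi}\int_0^\infty g(t){\d t\over t}>0.
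\eqno(10)
$$
Indeed, replacing $\hw^*(\ell_n(K+q))$ by $\hw^*(\ell_nK)$ in Eqn.~(9) changes $K^\sigma F$ by at most a constant times
$$
\sum_{j\in\mathbb Z}\ \sup_{j\le\ln t\le j+1}t^\sigma|\hw(t)|\,\big|\hw(t+tq/K)-\hw(t)\big| ,
$$
which tends to zero by (c) and dominated convergence. What remains to be averaged is the expectation of
$$
{1\over t}\sum_ne^{iqy_n}\int_{\ell_n}^{\ell_ne^t}g(\tau){\d\tau\over\tau}.
$$
Fix a path and a small $\epsilon>0$. For $1\ll n<(1-\epsilon)t/\chi$ the integral is uniformly close to $\chi C$, and $y_n$ is close to $y_\infty$. The terms with $n>(1+\epsilon)t/\chi$ have a vanishing sum, and those in between contribute $O(\epsilon)$. The expression therefore tends almost surely to $Ce^{iqy_\infty}$. The mean square bound allows us to take expectations, which proves Eqn.~(10). For $q=0$, it shows that $\sigma$ is determined by $S$.

Now take $q=k_1-k_2$, $k_3=K$ and $k_4=K+q$ in Eqn.~(8). By the Cauchy--Schwarz inequality, $K^\sigma|G|$ is bounded by one constant for all $k_1,k_2$ and all $K>2|q|$. For fixed $k_1,k_2$, the last term of $G$ is $O(K^{-2\beta})=o(K^{-\sigma})$.

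The term $F_{14}F_{32}$ is also $o(K^{-\sigma})$, because $F(k,K)=o(K^{-\sigma/2})$ for fixed $k$. To see this, split the eddies of the tree at size $\epsilon$. The larger ones contribute $O(K^{-\beta})$. The smaller ones contribute at most
$$
\sup|\hw|\;\Big\langle\sum_{\ell_u<\epsilon}(A_u\ell_u)^2\Big\rangle^{1/2}F(K,K)^{1/2},
$$
and the middle factor vanishes as $\epsilon\to0$.

Only $F_{12}F_{34}$ survives. The measure $\bar U(\d\ell)=\ell^{-\sigma}U(\d\ell)$ is finite because $\tilde\nu_2(\sigma)<1$. Dominated convergence in $T=\rho\,U\circ G$ then gives
$$
X(k_1,k_2):={\Av K^\sigma T(k_1,k_2,K,K+k_1-k_2)\over\Av K^\sigma S(K)}=(\bar U\circ Y)(k_1,k_2),
\qquad Y(k_1,k_2)=F(k_1,k_2)\,\varphi(k_1-k_2).
\eqno(11)
$$
Equivalently, $Y=X-\bar\nu\circ X$, with $\bar\nu(\d R)=R^{-\sigma}\nu_2(\d R)$. The function $X$ is computed from the data alone.

\vskip 8pt
On the diagonal $Y$ is known as well, since $\rho Y(k,k)=S(k)$. The function $X_0(k)=X(k,k)$ is continuous, bounded and at least $F(k,k)$. It is $O(k^{-\epsilon})$ as soon as $\tilde\nu_2(\sigma+\epsilon)<1$, which holds for small $\epsilon$. Mellin division gives
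$$
\rho\,\big[1-\tilde\nu_2(\sigma+s)\big]={\tilde S(s)\over\tilde X_0(s)} .
\eqno(12)
$$
The measure $\rho(\delta_1-\bar\nu)$ is thus determined. By (b), its mass at $R=1$ is $\rho$, and the remainder gives $\nu_2$. Consequently $G$ and $Y$ are known for all values of their arguments.

A second fusion limit yields the modulus of $\varphi$. From Eqn.~(10) and $Y(K,K+q)=F(K,K+q)\varphi(-q)$,
$$
D(q):=|\varphi(q)|^2=\rho\,{\Av K^\sigma Y(K,K+q)\over\Av K^\sigma S(K)} .
\eqno(13)
$$
Since $D$ is continuous and $D(0)=1$, there is $q_0>0$ such that $D(q)>0$ for $|q|\le q_0$. The phase of $\varphi$ is still unknown, but it cancels in the products that enter $G$. With $q=k_1-k_2$ and $r=k_1-k_4$, we have $Y_{12}Y_{34}=D(q)F_{12}F_{34}$ and $Y_{14}Y_{32}=D(r)F_{14}F_{32}$. Wherever $D(q)D(r)\ne0$, therefore,
$$
\Omega:={T-\nu_2\circ T\over\rho}-{Y_{12}Y_{34}\over D(q)}-{Y_{14}Y_{32}\over D(r)}
=(\kappa-2)\,\hw_1\hw_2^*\hw_3\hw_4^* .
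\eqno(14)
$$
This is the central formula. Its left side contains only measured quantities, and its right side contains no trace of the branching.

Let primes refer to a second cascade with the same data, and let $\kappa\ne2$. At equal wavenumbers, Eqn.~(14) gives $\kappa'\ne2$ and $|\hw'|^2=c|\hw|^2$ for a constant $c>0$. The diagonal of Eqn.~(7) reads
$$
(\delta_1-\nu_1)\circ S=\rho|\hw|^2 ,
\eqno(15)
$$
so Mellin division gives $\delta_1-\nu_1'=c(\delta_1-\nu_1)$. The mass at $R=1$ shows that $c=1$. Hence $\nu_1'=\nu_1$, $|\hw'|=|\hw|$ and $\kappa'=\kappa$.

The phase of $\hw$ is found as in polyspectral deconvolution \cite{lii82}. The ratio $v=\hw'/\hw$ is continuous and unimodular on the set $J=\{\hw\ne0\}$, which by (c) is open and dense in an interval. Eqn.~(14) gives
$$
{v(k)\over v(k-q)}={v(k-r)\over v(k-q-r)},\qquad |q|,|r|\le q_0,
$$
whenever the four points are in $J$. For fixed small $q$, the points $k$ with $k,k-q\in J$ are dense in an interval, so any two are joined by steps shorter than $q_0$. The left side is thus a function $\gamma(q)$ of $q$ alone. It is continuous and satisfies $\gamma(q+r)=\gamma(q)\gamma(r)$ near zero, so $\gamma(q)=e^{-iqx_0}$ there for some real $x_0$. Joining the points of $J$ by small steps, we find that $v(k)e^{ikx_0}$ is constant. After a transformation (4), we have $w'=w$.

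Where $\hw$ is smooth and nonzero, the inversion is explicit:
$$
{\d^2\over\d k^2}\ln\hw(k)=\partial_q\partial_r\ln\Omega(k,k-q,k-q-r,k-r)\Big|_{q=r=0}.
\eqno(16)
$$

\vskip 8pt
It remains to recover the displacements. We know $F$ only up to the phase of $\varphi$, an ambiguity like the one met in \cite{landa19}. Since $Y'=Y$ and $D'=D$,
$$
F'(k+q,k)=[1+\eta(q)]\,F(k+q,k),\qquad 0\le q\le q_0,
$$
where $\eta=\varphi/\varphi'-1$ is continuous and $\eta(0)=0$. Set $\eta=0$ for $q>q_0$. When $R$ is unbounded, $\eta$ need not be smooth, so we avoid expanding it.

Suppose that $\mu'\ne\mu$. By (b), there is a least $n\ge1$ for which
$$
d(R)=\int b^n\,[p'(\d b|R)-p(\d b|R)]
$$
does not vanish $\nu_1$-almost everywhere. Eqn.~(7) gives $(F'-F)-\L'(F'-F)=(\L'-\L)F$. Evaluate this at $(k+q,k)$, with $k>0$ fixed and $q\downarrow0$. On the right, apply Taylor's formula to $e^{-iqb}$. On the left, the ratios $R>q_0/q$ contribute $O(q^{n+1})$, because $R$ has all moments. We obtain
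$$
\eta(q)F(k+q,k)-\int\mu'(\d b,\d R)\,e^{-iqb}\eta(Rq)F(Rk+Rq,Rk)
={(-iq)^n\over n!}\int\nu_1(\d R)\,d(R)F(Rk,Rk)+o(q^n).
\eqno(17)
$$

We first show that $\eta(q)=o(q^n)$. If not, there are $q_j\downarrow0$ and constants $c_1,c_2>0$ such that
$$
|\eta(q_j)|\ge c_1q_j^n,\qquad |\eta(Rq_j)|\le c_2(1+R)^n|\eta(q_j)|\quad\hbox{for all }R>0 .
$$
When $|\eta(q)|/q^n$ is bounded, any sequence satisfying the first inequality satisfies the second. When it is unbounded, use the selection familiar from blow-up arguments, and let $q_j$ maximize $|\eta(q)|/(q+1/j)^n$ on $[0,q_0]$. The maxima diverge, which gives $q_j\to0$ and the first inequality. Maximality gives the second, with $c_2=1$.

Along a subsequence, $\eta(Rq_j)/\eta(q_j)$ converges weakly in $L^2(\nu_1)$ to a function $h(R)$, and $(-iq_j)^n/(n!\,\eta(q_j))$ converges to a number $a$. The factor $e^{-iq_jb}F(Rk+Rq_j,Rk)$ converges strongly in $L^2(\mu')$ to $F(Rk,Rk)$. Dividing Eqn.~(17) by $\eta(q_j)$ and passing to the limit, we get
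$$
\big[\delta_1-(h+a\,d)\,\nu_1\big]\circ S=0\qquad\hbox{for all }k>0 .
$$
Both $h$ and $d$ belong to $L^2(\nu_1)$, so Mellin division applies and gives $\delta_1=(h+a\,d)\nu_1$. This is impossible, since $\nu_1$ has no mass at $R=1$.

Thus $\eta(q)=o(q^n)$, and in particular $|\eta(q)|\le{\rm const}\,q^n$ for all $q>0$. By dominated convergence, the left side of Eqn.~(17) is $o(q^n)$. It follows that $\int\nu_1(\d R)d(R)S(Rk)=0$ for all $k>0$, and Mellin division gives $d=0$. This contradicts the choice of $n$. Hence $\mu'=\mu$, and the theorem is proved.

\vskip 8pt
Higher orders give the rest of the algorithm. Restrict attention to cascades in which $|\xi|=1$, $WR\le1$, and $b$ is independent of $W$ given $R$. The last property is also assumed in \cite{op98b}. {\it In this class the correlations of all orders determine the whole of $\Lambda$, up to the transformation (4).}

Indeed, $\tilde\nu_j(0)\le\tilde\nu_1(0)<1$ for every $j$, so the argument given for $Z_N$ bounds all the moments $M_j(k)=\langle|\Phi(k)|^{2j}\rangle$. The connected correlation of order $2j$ of $\Psi$ at equal wavenumbers is $\rho M_j$. The cumulant of $j$ copies of $\Phi(k)$ and $j$ copies of $\Phi^*(k)$ is a universal polynomial $P_j$ in these moments, and Eqn.~(6) gives
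$$
P_j(M_1,\dots,M_j)=P_j(1,\dots,1)\,|\hw|^{2j}+\nu_j\circ M_j .
\eqno(18)
$$
Since $M_j\le(M_1M_{2j-1})^{1/2}=O(k^{-\sigma/2})$, Mellin division determines $\nu_j$. The $\nu_j$ give all the conditional moments, at fixed $R$, of the bounded variable $(WR)^2$ under the measure $(WR)^2\Lambda$. They therefore fix the joint intensity of $R$ and $W$, and the theorem supplies $p(\d b|R)$.

The reconstruction uses all wavenumbers, but for localized eddies the small scales already contain the same information. Suppose that $R<1$, and that $\int e^{\epsilon|x|}|w(x)|\d x$ and $\int e^{\epsilon|b|}\d\mu$ are finite for some $\epsilon>0$. Decrease $\epsilon$ until the second integral is less than one. Then $\L$ and $\nu_2\circ$ are contractions on bounded analytic functions in the region $|{\rm Im}\,k_i|<\epsilon/2$, so $S$ and $T$ are real analytic. Within this class, the theorem holds with the data restricted to any nonempty open sets of wavenumbers, however high.

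\vskip 8pt
To sum up, correlations of order two and four determine the shape of the eddies and the full kernel of energy transfer in space and scale. Besides these, they contain $\rho$, $\kappa$ and $\nu_2$, and nothing else.

The result has three limitations. First, Poisson branching is needed for Eqn.~(12), and we have not treated other laws for the number of daughters. Second, the roots have a common size. A known distribution of sizes can be removed from $S$ and $T$ by Eqn.~(5), but an unknown one is not covered. Third, the theorem concerns exact correlations. Mellin division and analytic continuation amplify errors, and we give no bound for a finite record. Nor do we claim that the leading inertial range power laws suffice.

\vskip 8pt
Two special cases show the scope of the theorem. The first is the model of \cite{op98b}, with roots of equal size. Here $w(x)=\exp(ik_0x-x^2/\lambda_S^2)$, the mean number of daughters is $e^{\bar z}$, and $\langle W^m|R\rangle=R^{\zeta_m}$. The displacement $b$ is a centered Gaussian, and $-\ln R$ is Gaussian with mean $\bar z$ and variance $\Delta z^2/2$. Then
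$$
\ln\tilde\nu_j(s)=\bar z\,(s+1-2j-\zeta_{2j})+{\Delta z^2\over4}(s-2j-\zeta_{2j})^2 ,
\eqno(19)
$$
and (a--c) hold for $\zeta_2,\zeta_4$ near $2/3,4/3$ and $\Delta z^2/\bar z$ small. The function $\varphi$ is a mixture of centered Gaussians, so $D$ never vanishes. For all $k$ and $\Delta$, Eqn.~(14) gives
$$
{\Omega(k+\Delta,k,k-\Delta,k)\over\Omega(k,k,k,k)}=\exp\Big(-{\lambda_S^2\Delta^2\over2}\Big).
\eqno(20)
$$
This is the exact counterpart of Eqn.~(10) of \cite{op98b}. It yields the coherence length with no two-eddy correction, whatever the non-locality or discreteness of the cascade.

The space non-locality is the width of $p(\d b|R)$. Lacunarity is governed by the complex roots of $\tilde\nu_1(s)=1$, as Eqns.~(5) and (15) show. For small $\Delta z$ the nearest ones are $s\simeq\sigma+\pi^2\Delta z^2/\bar z^3\pm2\pi i/\bar z$, in agreement with the period $\bar z$ and the decay range of order $\bar z^3/\Delta z^2$ found in \cite{op98b}. In this model too the high wavenumbers determine the rest. For $|\arg\lambda|\le\pi/8$ and real $k,q$, the function $\hw(\lambda k)$ is uniformly bounded and the Gaussian average of $e^{-i\lambda qb}$ has modulus at most one. The contraction argument then shows that $S(\lambda k)$ and $T(\lambda k_1,\dots,\lambda k_4)$ are analytic in $\lambda>0$.

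The second case is that of Gaussian coefficients, $\kappa=2$, where the right side of Eqn.~(14) vanishes. The conclusion of the theorem is then false. Let $\Gamma(x,x')=\min(x,x')-xx'$ on $[0,1]^2$, and zero elsewhere, be the covariance of the Brownian bridge. For $0<a<1$, let $w_a(x)=\Gamma(x,a)/\sqrt{a(1-a)}$, a tent with its apex at $a$. L\'evy's construction of the bridge, with an unequal split, rests on the identity
$$
\Gamma(x,x')=w_a(x)w_a(x')+a\,\Gamma\Big({x\over a},{x'\over a}\Big)
+(1-a)\,\Gamma\Big({x-a\over1-a},{x'-a\over1-a}\Big).
\eqno(21)
$$
Take $w=w_a$, and let $\Lambda$ consist of unit masses at $(b,R,W)=(0,a,\sqrt a)$ and $(a,1-a,\sqrt{1-a})$. Conditions (a--c) hold with $\sigma=\beta=2$. The Fourier transform of Eqn.~(21) is Eqn.~(7), so $F$ is the Fourier transform of $\Gamma$ for every $a$.

At fixed $\rho$, all these cascades have the same spectrum, and their odd correlations vanish. Correlations of order less than four thus cannot determine the wavelet, for any $\kappa$. Moreover, $\nu_2$ has masses $a^6$ at $a$ and $(1-a)^6$ at $1-a$, and is unchanged by $a\to1-a$. For $\kappa=2$, Eqn.~(8) therefore gives the same $T$ for $w_a$ and $w_{1-a}$, although for $a\ne1/2$ these wavelets are not related by Eqn.~(4). Order four is the lowest at which the cascade can be identified, and $\kappa=2$ is the only kurtosis for which that order can fail.

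\begin{thebibliography}{99}
\bibitem{benzi93} R. Benzi, L. Biferale, A. Crisanti, G. Paladin, M. Vergassola and A. Vulpiani, Physica D {\bf 65}, 352 (1993).
\bibitem{juneja94} A. Juneja, D.P. Lathrop, K.R. Sreenivasan and G. Stolovitzky, Phys. Rev. E {\bf 49}, 5179 (1994).
\bibitem{muzy19} J.-F. Muzy, {\it Continuous cascades in the wavelet space as models for synthetic turbulence}, arXiv:1812.02968.
\bibitem{arneodo98} A. Arneodo, E. Bacry, S. Manneville and J.-F. Muzy, Phys. Rev. Lett. {\bf 80}, 708 (1998).
\bibitem{benzi98} R. Benzi, L. Biferale and F. Toschi, Phys. Rev. Lett. {\bf 80}, 3244 (1998).
\bibitem{op98a} P. Olla and P. Paradisi, {\it Intermittency, synthetic turbulence and wavelet structure functions}, arXiv:chao-dyn/9803039.
\bibitem{op98b} P. Olla and P. Paradisi, {\it Coherence, space non-locality and lacunarity in a cascade model of turbulence}, arXiv:chao-dyn/9804029.
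\bibitem{molchan03} G. Molchan, {\it On the uniqueness of the branching parameter for a random cascade measure}, arXiv:math/0305200.
\bibitem{bruna15} J. Bruna, S. Mallat, E. Bacry and J.-F. Muzy, Ann. Statist. {\bf 43}, 323 (2015).
\bibitem{morel22} R. Morel, G. Rochette, R. Leonarduzzi, J.-P. Bouchaud and S. Mallat, {\it Scale dependencies and self-similar models with wavelet scattering spectra}, arXiv:2204.10177.
\bibitem{little26} A. Little, D. Sanz-Alonso, M. Sweeney and R. Yang, {\it Functional multi-target detection via bispectrum inversion}, arXiv:2605.31579.
\bibitem{yin24} L. Yin, A. Little and M. Hirn, {\it Bispectrum unbiasing for dilation-invariant multi-reference alignment}, arXiv:2402.14276.
\bibitem{hawkes74} A.G. Hawkes and D. Oakes, J. Appl. Probab. {\bf 11}, 493 (1974).
\bibitem{jovanovic15} S. Jovanovi\'c, J. Hertz and S. Rotter, {\it Cumulants of Hawkes point processes}, arXiv:1409.5353.
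\bibitem{lvov96} V. L'vov and I. Procaccia, Phys. Rev. Lett. {\bf 76}, 2898 (1996).
\bibitem{kahane76} J.-P. Kahane and J. Peyri\`ere, Adv. Math. {\bf 22}, 131 (1976).
\bibitem{lii82} K.S. Lii and M. Rosenblatt, Ann. Statist. {\bf 10}, 1195 (1982).
\bibitem{landa19} B. Landa and Y. Shkolnisky, {\it Multi-reference factor analysis: low-rank covariance estimation under unknown translations}, arXiv:1906.00211.
\end{thebibliography}
\end{document}
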